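# The General Ricci-flat Deformation of Kerr, through Extremality

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Ma and Lü recently found two one-parameter Ricci-flat deformations of the Kerr black hole. We obtain all analytic, stationary and axisymmetric deformations near the horizon from a single formula, which covers both non-degenerate and degenerate horizons. It is the Kerr-NUT metric with its constants replaced by functions built from a horizonless background. The background is labelled by a free complex function, and the axis is regular for every choice of this function. The Killing vector inherited from the background has exactly the Kerr mass, temperature and angular velocity, so the Christodoulou-Ruffini relation need not be imposed. Every extremal deformation is a limit of non-extremal ones. We identify the backgrounds of the two Ma-Lü metrics and show that they are different black holes.

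## 1 Introduction

The uniqueness of the Kerr black hole depends on asymptotic flatness. A striking illustration was given by Ma and Lü [1], who removed the Maxwell field from the Kerr-Bertotti-Robinson solution [3] by a hidden symmetry. What remains is a Ricci-flat "spindle" deformation of Kerr with one extra constant $B$. They later found a second such family [2]. These metrics are called Solutions I and II. In both cases a first law was obtained by imposing the Christodoulou-Ruffini (CR) relation [4] and solving for the time coordinate. Related prescriptions have been developed for the magnetized solutions [5].

Such metrics describe a black hole in the field of external sources, as was shown explicitly for the static spindle in [6]. Geroch and Hartle [7] found all static axisymmetric black holes of this kind. Rotating holes on *static* backgrounds were constructed in [8, 9] by soliton methods [10, 11]. The closest precursor of our work is Theorem 3.1 of Ansorg and Hennig [12]: the Ernst potential of a given non-degenerate black hole is a Bäcklund transform of a horizonless seed. That theorem does not say which seeds produce a regular axis, and it does not cover degenerate horizons. For those, the near-horizon geometry [13], its first transverse deformation [14] and its linear modes [15] are known. We are not aware of a nonlinear classification.

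In this paper we solve both cases together. By a *black hole* we mean a Ricci-flat metric

$$
ds^2=-\frac{r^2-\sigma^2}{\hat X}dt^2+(1-y^2)\hat X\,(d\phi-\varpi dt)^2+h\Big(\frac{dr^2}{r^2-\sigma^2}+\frac{dy^2}{1-y^2}\Big),\tag{1}
$$

where $\sigma\ge0$ and $\phi$ has period $2\pi$. The functions $\hat X>0$, $h>0$ and $\varpi$ are analytic in $(r,y)$ near $r=\sigma$, $|y|\le1$, and they obey

$$
h=\hat X\ \ \text{at }y=\pm1;\qquad \varpi=0,\quad h\hat X=(S/\pi)^2\ \ \text{at }r=\sigma .\tag{2}
$$

This is the standard co-rotating form of an analytic, stationary and axisymmetric vacuum metric near a spherical Killing horizon of area $4S$ [16]. The horizon is degenerate when $\sigma=0$. Our result has three parts.

**Theorem.**

1. *For every choice of the data (5)–(6) below, the metric (10) is a black hole, and it extends analytically through its horizon.*
2. *Every black hole, degenerate or not, coincides near its horizon with (10) for exactly one choice of the data.*
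3. *The time translation of the background has the Komar mass, temperature and angular velocity of the Kerr horizon with the same $S$ and $J$.*

Section 2 presents the metric and its limits. Section 3 proves parts 1 and 3. Section 4 proves part 2 and applies it to the spindle metrics. We conclude in Section 5. The field equations are verified in the appendix.

## 2 General Ricci-flat rotating metric

### 2.1 Local metric

The background is a horizonless vacuum metric

$$
ds_0^2=-f(d\tau+\omega d\chi)^2+f^{-1}\big[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\chi^2\big].\tag{3}
$$

Its Ernst potential $\mathcal E=f+i\psi$ satisfies

$$
\begin{gathered}
f\big(\mathcal E_{\rho\rho}+\rho^{-1}\mathcal E_\rho+\mathcal E_{zz}\big)=\mathcal E_\rho^2+\mathcal E_z^2,\qquad
\omega_\rho=\frac{\rho\psi_z}{f^2},\qquad\omega_z=-\frac{\rho\psi_\rho}{f^2},\\
\gamma_\rho=\frac{\rho\,(|\mathcal E_\rho|^2-|\mathcal E_z|^2)}{4f^2},\qquad
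\gamma_z=\frac{\rho\,{\rm Re}(\mathcal E_\rho\bar{\mathcal E}_z)}{2f^2},
\end{gathered}\tag{4}
$$

with $\omega=\gamma=0$ at $\rho=0$.

The data consist of four real constants and a complex function. The constants obey

$$
L>0,\qquad\sigma\ge0,\qquad L(1-k^2)=c\,\sigma,\tag{5}
$$

and we write $M=L(1+k^2)$ and $a=2kL$. The function $e(z)$ is analytic near $[-\sigma,\sigma]$, and it fixes the axis values

$$
\mathcal E(0,z)=1+(z^2-\sigma^2)\,e(z).\tag{6}
$$

The only restriction on $e$ is that ${\rm Re}\,\mathcal E(0,z)>0$ on $[-\sigma,\sigma]$.

These values determine a unique solution that is analytic in $s=\rho^2$ and $z$ near the segment. Indeed, (4) expresses $n^2$ times the coefficient of $\rho^n$ in terms of lower coefficients, and the odd coefficients vanish. Without the term $\rho^{-1}\mathcal E_\rho$ the factor would be $n(n-1)\le n^2$, so the Cauchy-Kovalevskaya majorants apply. The solution also depends analytically on parameters.

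We now set $z=ry$ and $s=(r^2-\sigma^2)(1-y^2)$. For a function $F(s,z)$ we define the 1-forms

$$
\delta_\pm F=F_z\,(\pm dr-\sigma dy)-2F_s\big[\sigma(1-y^2)dr\pm(r^2-\sigma^2)dy\big].\tag{7}
$$

Let $Z_\pm$ solve

$$
dZ_\pm=-\frac1{2f}\big(i\,d\psi\,Z_\pm+\delta_\pm\bar{\mathcal E}\;\bar Z_\pm\big),\qquad Z_\pm(r=\sigma,\,y=\pm1)=1\pm ik .\tag{8}
$$

This is the usual linear system of the Ernst equation [11] at the spectral values $\pm\sigma$, and it is integrable by (4). In the form (7) its coefficients are analytic in $(r,y)$, including at the poles, and hence so are $Z_\pm$. Four real functions are defined by

$$
\sigma p+iq=L\,Z_+\bar Z_-,\qquad m+in=L\,Z_+Z_- .\tag{9}
$$

The case $\sigma=0$ is defined by a limit in Section 2.2. Our metric is

$$
\begin{aligned}
ds^2&=-\frac{r^2-\sigma^2}{W}\,\theta_1^2+\frac{1-y^2}{W}\,\theta_2^2+\frac{We^{2\gamma}}{f}\Big(\frac{dr^2}{r^2-\sigma^2}+\frac{dy^2}{1-y^2}\Big),\\
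\theta_1&=p\,\Theta+\big[q(1+y^2)+2ny\big]\Phi,\qquad
\theta_2=q\,\Theta-\big[p(r^2+\sigma^2)+2mr\big]\Phi,\\
W&=(pr+m)^2+(qy+n)^2,\qquad \Theta=\sqrt f\,(d\tau+\omega d\chi),\qquad \Phi=d\chi/\sqrt f .
\end{aligned}\tag{10}
$$

The coordinates of (1) will be

$$
t=c\tau+2a\chi,\qquad \phi=\frac{2\sigma\chi-k\tau}{2M}.\tag{11}
$$

Using (5) and $\sigma^2p^2+q^2=m^2+n^2$, we have

$$
dt\wedge d\phi=d\tau\wedge d\chi,\qquad\theta_1\wedge\theta_2=-W\,dt\wedge d\phi .\tag{12}
$$

The appendix shows that for $\sigma>0$ the metric is Ricci-flat wherever the background is regular and $W\neq0$. It also shows that the Ernst potential of $\partial_\tau$ is

$$
\mathcal E'=\mathcal E-\frac{2f\,(m-in)}{pr+m-i(qy+n)} .\tag{13}
$$

The rescaling $(r,\sigma,t,c)\to(\lambda r,\lambda\sigma,t/\lambda,c/\lambda)$, applied also to the background, is a change of coordinates. It can be used to set $c$ equal to $1$, $0$ or $-1$.

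### 2.2 Special limits

**Extremal limit.** Fix $L$, $c$ and $e$, and put $k=\pm\sqrt{1-c\sigma/L}$. The background and the system (8) are analytic in $\sigma$ at $\sigma=0$, and so are $Z_\pm$.

At $\sigma=0$ we have $\delta_-=-\delta_+$, so $-ikZ_+$ solves the equation for $Z_-$. Both functions are constant on $r=0$, and $1-ik=-ik(1+ik)$. Therefore $Z_-=-ikZ_+$ and ${\rm Re}(Z_+\bar Z_-)=0$, whatever $e$ is. It follows that $p$ is analytic in $\sigma$.

This defines (10) at $\sigma=0$. The limit is unchanged if $e$ is allowed to depend analytically on $\sigma$. We find below that $W>0$ on the horizon, so the limit is a non-degenerate Lorentzian metric for small $r>0$, and it is Ricci-flat by continuity.

**Kerr.** For $e=0$ we have $(p,q,m,n)=(c,a,M,0)$. With $c=1$ this is the Kerr metric in the Boyer-Lindquist coordinates $(t,\,r+M,\,y,\,\chi)$. With $c=\sigma=0$ it is the extreme Kerr throat.

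**Elementary examples.** Let $U$ be an axisymmetric harmonic polynomial that vanishes at $\rho=0$, $z=\pm\sigma$. For a constant angle $\vartheta$, take

$$
\mathcal E=\frac{\cosh U+e^{i\vartheta}\sinh U}{\Lambda},\qquad\Lambda=\cosh U-e^{i\vartheta}\sinh U .
$$

Then $f=|\Lambda|^{-2}$. Since $d\Lambda=-e^{i\vartheta}\bar\Lambda\,dU$, the system (8) is solved by

$$
Z_\pm=\frac{\Lambda}{|\Lambda|}\Big[(1\pm ik)\cosh F_\pm-e^{-i\vartheta}(1\mp ik)\sinh F_\pm\Big],\tag{14}
$$

where $dF_\pm=\delta_\pm U$ and $F_\pm$ vanishes at the corresponding pole. For the quadrupole $U=C(z^2-\sigma^2-\tfrac12\rho^2)$,

$$
F_\pm=C(\pm r-\sigma y)(ry\pm\sigma),\qquad \omega=2C\rho^2z\sin\vartheta,\qquad\gamma=C^2\rho^2\big(\tfrac14\rho^2-2z^2\big).
$$

The choice $\vartheta=0$ gives the solution of [8, 9]. The choice $\vartheta=\pi/2$ gives a Kerr hole, extremal or not, in a gravitomagnetic tidal field.

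## 3 Horizon analysis and black hole thermodynamics

We take $\sigma>0$ for the moment. By (7), $\delta_\pm=-d$ on the horizon, $\delta_\pm=\pm d$ on $y=1$, and $\delta_\pm=\mp d$ on $y=-1$. Where $\delta_\pm=d$, the solutions of (8) are the real combinations of $1/\sqrt f$ and $i\bar{\mathcal E}/\sqrt f$. Where $\delta_\pm=-d$, they are $i$ times these. Since $\mathcal E=1$ at both poles, we obtain

| | $\sqrt f\,Z_+$ | $\sqrt f\,Z_-$ | consequences of (9) |
|---|---|---|---|
| $r=\sigma$ | $\bar{\mathcal E}+ik$ | $\bar{\mathcal E}-ik$ | $q=a,\quad \sigma p+m=2Lf,\quad n=-2L\psi$ |
| $y=1$ | $1+ik\bar{\mathcal E}$ | $\bar{\mathcal E}-ik$ | $p=c,\quad q+n=af,\quad m=M+a\psi$ |
| $y=-1$ | $\bar{\mathcal E}+ik$ | $1-ik\bar{\mathcal E}$ | $p=c,\quad q-n=af$ |

Substitution into (10) gives

$$
\begin{aligned}
y=\pm1:&\quad\theta_1=\sqrt f\,dt,\\
r=\sigma:&\quad\theta_2=-4LM\sqrt f\,d\phi,\qquad W=4L^2|\mathcal E-iky|^2>0 .
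\end{aligned}\tag{15}
$$

These relations persist at $\sigma=0$ by continuity.

**Regularity.** By (12), the Killing block has determinant $-\rho^2$, as in (1). By (15), $\theta_1(\partial_\phi)$ is divisible by $1-y^2$, and $\theta_2(\partial_t)$ is divisible by $r-\sigma$. Hence

$$
\hat X=\frac1W\Big[\theta_2(\partial_\phi)^2-\frac{r^2-\sigma^2}{1-y^2}\,\theta_1(\partial_\phi)^2\Big]
$$

is analytic and positive near the horizon. For the same reason, $\varpi$ is analytic and vanishes at $r=\sigma$.

On the axis, (12) and (15) give $\theta_2(\partial_\phi)=-W/\sqrt f$, so that $\hat X=W/f=h$. On the horizon they give $h\hat X=(4LM)^2$. Thus (2) holds with $S=4\pi LM$. There is no conical singularity and no Misner string. There are also no closed timelike curves in this exterior neighbourhood, since $g^{tt}<0$ there.

For $\sigma>0$, the substitution $dt=dv-(S/\pi)\,dr/(r^2-\sigma^2)$ makes (1) analytic at the horizon.

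For $\sigma=0$ we need one more order in $r$. Here $\mathcal E=1+O(r^2)$, and (8) gives $Z_\pm=1\pm ik+O(r^2)$. Therefore

$$
\theta_2=-A\,d\phi-kr\,dt+O(r^2),\qquad A=2M(M+cr).
$$

It follows that $h\hat X=A^2+O(r^2)$ and $\varpi=-kr/(2M^2)+O(r^2)$. The substitution $dt=dv-A\,dr/r^2$, $d\phi=d\hat\phi+k\,dr/r$ then removes all poles at $r=0$. This proves part 1.

**Horizon and axis data.** For any black hole (1), the axial Ernst potential is $\mathcal H=X+iY$, where

$$
X=(1-y^2)\hat X,\qquad Y_y=-\frac{X^2\varpi_r}{1-y^2},\qquad Y_r=\frac{X^2\varpi_y}{r^2-\sigma^2}.\tag{16}
$$

It is analytic and satisfies the Ernst equation. The function $Y$ is constant on each half of the axis, and the two constants differ by $8J$, where $J$ is the Komar angular momentum. We choose $Y=\pm4J$ at $y=\pm1$.

The Ernst potential of $\partial_t$ on the northern axis is

$$
\mathcal F(z)=\frac{z^2-\sigma^2}{\hat X}+2i\int_\sigma^z\varpi\,dz .\tag{17}
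$$

Now consider a general Killing vector $\xi=b\,\partial_t+b'\partial_\phi$. By (4), its twist potential obeys $\partial_z\psi_\xi\;dt\wedge d\phi=2\,\xi^\flat\wedge\partial_s\xi^\flat$, where

$$
\xi^\flat=-\frac{b\,s}{X}\,dt+X(b'-b\varpi)(d\phi-\varpi dt).
$$

Evaluating this at $s=0$ gives, up to imaginary constants,

$$
\mathcal E_\xi=-b'^2\,\mathcal H+2ibb'z\ \ \text{on the horizon},\qquad
\mathcal E_\xi=b^2\mathcal F-2ibb'z\ \ \text{on the northern axis}.\tag{18}
$$

We apply this to

$$
\partial_\tau=c\,\partial_t-\Omega_H\partial_\phi,\qquad\Omega_H=\frac{k}{2M}.\tag{19}
$$

From (13) and the table,

$$
\mathcal E'\big|_{r=\sigma}=-iky-\frac{k^2(1-y^2)}{\mathcal E-iky},\qquad
\mathcal E'\big|_{y=1}=\frac{(cz-M)\mathcal E-ia}{cz+M-ia\mathcal E}.
$$

The first expression, together with (18), yields

$$
\mathcal H\big|_{r=\sigma}=4iMa\,y+\frac{4M^2(1-y^2)}{\mathcal E(0,\sigma y)-iky}.\tag{20}
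$$

In particular $J=Ma$. For $\sigma=0$ and $k=1$, the second expression yields

$$
\frac{z^2}{\mathcal F(z)}=M^2\big(\mathcal E(0,z)+i\big)+icMz .\tag{21}
$$

The cases $k=0$ in (20) and $c=0$ in (21) follow by continuity.

**Thermodynamics.** The vector $\partial_\tau$ is selected by the background alone. By (6), it has unit norm in (3) at the two poles, and its twist potential takes equal values there.

In the black hole metric, $\partial_t$ has surface gravity $\pi\sigma/S$ and Komar mass $\sigma$. By (19), the horizon generator is $\partial_\tau+\Omega_H\partial_\phi=c\,\partial_t$, and the Komar mass of $\partial_\tau$ is $c\sigma+2\Omega_HJ=M$. Altogether,

$$
\begin{gathered}
M=L(1+k^2),\qquad S=4\pi L^2(1+k^2),\qquad J=2kL^2(1+k^2),\\
T=\frac{1-k^2}{8\pi M},\qquad\Omega_H=\frac k{2M}.
\end{gathered}\tag{22}
$$

These are the Kerr expressions, with horizon radius $2L$, and the function $e$ has dropped out. The range $|k|>1$ corresponds to the inner Kerr horizon. For arbitrary variations of all the data, we therefore have

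$$
dM=TdS+\Omega_HdJ,\qquad M=2TS+2\Omega_HJ,\qquad M^2=\frac S{4\pi}+\frac{\pi J^2}S .\tag{23}
$$

At $\sigma=0$ we have $|k|=1$ and $S=2\pi|J|$. This proves part 3.

It is known that one can always *choose* a time translation for which (23) holds [17], and this is how the generator was fixed in [1, 2]. Our calculation identifies that generator as the time translation of the background. The static version of this statement is due to [7].

## 4 Recovering the background

We now start from an arbitrary black hole (1). We use the following consequence of the recursion in Section 2.1. An Ernst potential that is analytic in $(s,z)$ is determined by its values on any piece of $\rho=0$ where its real part is positive. The functions $(s,z)$ are analytic coordinates wherever $r^2\ne\sigma^2y^2$.

### 4.1 Non-degenerate horizons

This case follows the idea of [12], with the seed now in a canonical normalization. By (22) and (5), we must take

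$$
k=\frac{2\pi J}{S},\qquad L^2=\frac{S}{4\pi(1+k^2)},\qquad c=\frac{L(1-k^2)}{\sigma}.
$$

Then (20) forces

$$
\mathcal E(0,\sigma y)=iky+\frac{4M^2(1-y^2)}{\mathcal H(\sigma,y)-4iJy}.\tag{24}
$$

The quotient $(\mathcal H-4iJy)/(1-y^2)$ is analytic, and its real part is $\hat X>0$. At $y=\pm1$ we have $\hat X=S/\pi$ by (2), and $Y_y=0$ by (16). The quotient there equals $S/\pi\pm2iJ=4LM(1\pm ik)$.

Hence (24) is analytic, has positive real part and equals $1$ at both poles, so it is of the form (6). The metric (10) built from it has the same $\mathcal H$ on the horizon as the given black hole. The two potentials therefore agree near the horizon. The function $\varpi$ is then fixed by (16), and $h$ by its usual quadrature, with both constants fixed by (2). The two metrics coincide.

### 4.2 Degenerate horizons

For $\sigma=0$, the horizon data (20) no longer contain $e$, so we use the axis data (21) instead. We must show that the first terms in the expansion of $\mathcal F$ are universal. For this we need the results of [13, 14] in the coordinates (1), and we derive them directly.

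The Ernst equation now reads

$$
X\big[(r^2\mathcal H_r)_r+\big((1-y^2)\mathcal H_y\big)_y\big]=r^2\mathcal H_r^2+(1-y^2)\mathcal H_y^2 .
$$

At $r=0$ it says that $\mathcal H$ is a geodesic of the hyperbolic half-plane $X>0$, with affine parameter ${\rm artanh}\,y$. Since $X=(1-y^2)\hat X$, this geodesic has speed 2 and runs from $-4iJ$ to $4iJ$. In particular $J\neq0$.

Reflecting $\phi$ if necessary, we take $J=M^2>0$, $k=1$ and $L=M/2$. Write

$$
\mathcal H=4J\,\frac{1+i\zeta}{1-i\zeta}.
$$

At $r=0$ we have $\zeta=\tanh({\rm artanh}\,y-\lambda_0)$ for some constant $\lambda_0$, and so $\hat X(0,\pm1)=2Je^{\pm2\lambda_0}$. By (2) these two values are equal, and hence $\lambda_0=0$.

Since $\zeta=\pm1$ along the axis, we may write

$$
\zeta=y+(1-y^2)\big[r\,w(y)+O(r^2)\big],
$$

with $w$ analytic on $[-1,1]$. At first order in $r$ the Ernst equation becomes

$$
(1-y^2)\big((1-y^2)w'\big)'-2y^2w+2\bar w=0 .
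$$

With $w=w_1+iw_2$, its real and imaginary parts are

$$
\big((1-y^2)w_1'\big)'+2w_1=0,\qquad (1-y^2)\big((1-y^2)w_2'\big)'=2(1+y^2)\,w_2 .
$$

The first is Legendre's equation, so $w_1=-cy/(2M)$ for some real constant $c$. The second forces $w_2(\pm1)=0$, and then $w_2\equiv0$ by the maximum principle.

Inserting this into (16), we find on the northern axis

$$
\hat X=2M(M+cr)+O(r^2),\qquad\varpi=-\frac{r}{2M^2}+O(r^3).
$$

Equation (17) then gives

$$
\frac{z^2}{\mathcal F(z)}=M^2(1+i)+icMz+M^2z^2e(z),\tag{25}
$$

with $e$ analytic near $z=0$. This is exactly (21), and it determines $c$ and $e$ uniquely.

The metric (10) with these data has the same $\mathcal F$ as the given black hole, and ${\rm Re}\,\mathcal F>0$ for small $z>0$. The Ernst potentials of $\partial_t$ therefore agree near the axis. The other two Weyl functions vanish on the axis by (1) and (2), so they agree as well. By analyticity the two metrics coincide near the whole horizon. This completes the proof of part 2.

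Two consequences follow. Every coefficient of $e$ can be chosen freely, subject only to convergence, so the nonlinear equations impose no obstruction at any order. Also, by Section 2.2, every degenerate black hole is the limit of an analytic family of non-degenerate ones.

### 4.3 The spindle metrics

We apply (24) to the non-extremal Solutions I and II, on the branches that reduce to Kerr at $B=0$. We keep the notation of [1, 2], except that their rotation parameter is called $\tilde a$ and their horizon radius $r_h$. We set $B=1$ and use the rescaling to set $\sigma=1$.

On both horizons the area element is constant in their angular coordinate $x$, so $x=\pm y$. We fix orientations so that $x=y$ and $J\geq0$. Let $\mathcal H_0$ be the potential of the angular Killing vector in their original coordinates. By (18), $\mathcal H$ differs from a positive multiple of $\mathcal H_0$ only by an imaginary linear function.

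For Solution I, let $\alpha=\sqrt{1-\tilde a^2}$, $\beta=\sqrt{1+r_h^2}$ and $j=\alpha\beta-1$. On the horizon,

$$
P=1+\frac{j^2x^2}{r_h^2},\qquad 4\beta^4\,\mathbb L=r_h^2(1+\beta+jx^2)^2+\tilde a^2\beta^2(1+\beta)^2x^2 .
$$

The two scalars in Appendix A.2 of [1] then combine into

$$
\mathcal H_0\propto\frac{\beta-1-jx^2+i(\beta-1)\nu x}{1+\epsilon x^2-i\nu x},\qquad\epsilon=\frac j{1+\beta},\qquad\nu=\frac{\tilde a\beta}{r_h}.
$$

For Solution II, equations (40)–(42) of [2] give $\Omega=1-B_0$, $P=1+\epsilon x^2$ and $\mathbb L_2\propto P^2+\nu^2x^2$ on the horizon. Integrating the twist equation gives

$$
\mathcal H_0\propto\frac{1-x^2}{1+\epsilon x^2-i\nu x},\qquad\epsilon=\mu^2-\tilde a^2(1+\mu^2)^2,\qquad\nu=\frac{(1+\epsilon)\tilde a}{r_h}.
$$

After the linear part is subtracted, both cases take the form

$$
\mathcal H-4iJy\;\propto\;\frac{(1-y^2)(1+i\ell y)}{1+\epsilon y^2-i\nu y},
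$$

with $\ell=\nu\epsilon/(1+\epsilon)$ for Solution I and $\ell=0$ for Solution II. Equation (24) now gives

$$
e(z)=\frac{e_0}{1+i\ell z},\qquad e_0=1-\frac{1+\ell^2}{1+\epsilon-\nu\ell},\qquad k=\frac{\nu+\ell(1+\epsilon)}{1+\epsilon-\nu\ell}.\tag{26}
$$

Explicitly, with $G=\alpha^2\beta-2\alpha+\beta$,

$$
\begin{aligned}
\text{I}:&\quad e_0=\frac{2\alpha j^2}{(1+\alpha)\beta G},\qquad \ell=\frac{\tilde aj}{(1+\alpha)r_h},\qquad k=\frac{(1+\alpha)\beta\,\tilde a\,r_h}{(1+\beta)G};\\
\text{II}:&\quad e_0=\frac{\epsilon}{1+\epsilon},\qquad\ell=0,\qquad k=\frac{\tilde a}{r_h}.
\end{aligned}\tag{27}
$$

As a check, the value of $k$ for Solution I equals the ratio $2\pi J/S$ of the charges computed independently in [1].

Solution II has a real $\mathcal E$. It is thus a Kerr hole on the static spindle, and it belongs to the class of [8, 9]. The rotating Solution I has a twisting background and a non-constant $e$. The function $\mathcal H$ is an invariant of the horizon, up to $y\to-y$ and complex conjugation, and these operations preserve the constancy of $e$. The rotating members of the two families are therefore never the same black hole. Perturbative evidence for their inequivalence was given in [2].

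## 5 Conclusion

We have enlarged the two spindle deformations of Kerr to the complete family of analytic, stationary and axisymmetric Ricci-flat black holes, including the extremal ones. The constant $B$ is replaced by a free complex function, which supplies one electric and one magnetic tidal moment at each order from the quadrupole onwards. The full metric is algebraic in the background and in the solutions of the linear system (8). The Kerr thermodynamics found in [1, 2] holds for every member, with the time translation supplied by the background.

The classification concerns a neighbourhood of the horizon. Farther out, the background may have sources, $W$ may vanish, and closed timelike curves may appear. These features depend on $e$ and must be examined case by case.

## A Verification of the field equations

The transformation (13) is the double Bäcklund transformation of [11], and the remaining metric functions of such transforms are known to be algebraic [10]. We verify the particular form (10) directly. The notation introduced here is local to this appendix.

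We rescale to $\sigma=1$ and define

$$
u=z+i\rho,\quad v=z-i\rho,\quad\Delta=u-v,\quad u_{1,2}=u\mp1,\quad v_{1,2}=v\mp1,
$$

$$
\lambda_1=\frac{r-y}{u_1},\qquad\lambda_2=-\frac{r+y}{u_2},\qquad A=\frac{\mathcal E_u}{2f},\qquad B=\frac{\bar{\mathcal E}_u}{2f}.
$$

The labels $j=1,2$ stand for $\pm$. Then $\lambda_j^2=v_j/u_j$, and (7) is $\delta_jF=\lambda_jF_udu+\lambda_j^{-1}F_vdv$. We also have $f_u=f(A+B)$, and the quadratures in (4) are equivalent to

$$
\gamma_u=\Delta AB,\qquad\Big(\frac\rho f+\omega\Big)_u=\frac{1-2\Delta A}{2if}.\tag{28}
$$

Set $g_j=\lambda_jZ_j/\bar Z_j$ and $\tilde g_j=\lambda_j\bar Z_j/Z_j$. Equation (8) gives

$$
\partial_ug_j=-\frac{g_j}{2u_j}+Ag_j(g_j-1)+B\Big(g_j-\frac{v_j}{u_j}\Big),\qquad\partial_u\log|Z_j|^2=-Ag_j-B\tilde g_j .\tag{29}
$$

The equation for $\tilde g_j$ follows from $A\leftrightarrow B$. We further define

$$
x_j=g_j-1,\qquad G=g_1-g_2,\qquad D=u_1x_1-u_2x_2,\qquad N=|D|^2-2(D+\bar D),
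$$

and likewise $\tilde x_j$ and $\tilde G$. Then $\bar D=u_1\tilde x_1-u_2\tilde x_2$. From $u_2-u_1=2$ and $g_j\tilde g_j=v_j/u_j$ we obtain

$$
D^2+2(u_1x_1^2-u_2x_2^2)=u_1u_2G^2,\qquad N=u_1u_2G\tilde G .\tag{30}
$$

**Weyl form.** Put $r=\cosh\eta$ and $y=\cos\theta$. Let $\vartheta$ and $\nu$ be the arguments of $p+iq$ and $m+in$, and define

$$
w=e^{i\vartheta}(\sinh\eta+i\sin\theta),\qquad\Sigma=\sinh(\eta+i\theta).
$$

Then

$$
D=2+2e^{i\nu}(r\cos\vartheta-iy\sin\vartheta),\qquad\tilde g_1=e^{-i\nu}\bar w/\Sigma,\qquad\tilde g_2=-e^{-i\nu}w/\Sigma .
$$

Expanding (10) puts it in the form (3), with

$$
\begin{gathered}
f'=\frac{fN}{|D|^2},\qquad e^{2\gamma'}=\frac{L^2e^{2\gamma}N|Z_1Z_2|^2}{4(r^2-y^2)},\qquad
\frac\rho{f'}+\omega'=\frac\rho f+\omega+\frac{2K}{if},\\
K=i\,\frac{{\rm Im}(w+e^{i\nu}\Sigma)}{{\rm Re}\,w}=\frac{\tilde x_1\tilde x_2}{\tilde G}.
\end{gathered}\tag{31}
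$$

Equation (13) reads $\mathcal E'=\mathcal E-4f/D$, whose real part is $f'$. We now show that the primed quantities satisfy (28).

**Derivatives of $\mathcal E'$.** Equation (29) gives

$$
D_u=(A+B)D+\tfrac12G+A(u_1x_1^2-u_2x_2^2).
$$

Using (30), we find

$$
A'=\frac{\bar D}{D}\,\frac{u_1u_2GA+1}{u_1u_2\tilde G},\qquad
B'=\frac{D}{\bar D}\,\frac{u_1u_2\tilde GB+1}{u_1u_2G}.\tag{32}
$$

**The equation for $\gamma'$.** From (32),

$$
A'B'-AB=\frac1N\Big(AG+B\tilde G+\frac1{u_1u_2}\Big).
$$

Differentiating $N=u_1u_2G\tilde G$ with (29) gives

$$
\partial_u\log N=\frac1{2u_1}+\frac1{2u_2}+\sum_j(Ag_j+B\tilde g_j)+2\Delta(A'B'-AB).
$$

The first two terms equal $\partial_u\log(r^2-y^2)$, and the sum equals $-\partial_u\log|Z_1Z_2|^2$. Hence $\gamma'_u=\Delta A'B'$.

**The equation for $\omega'$.** We must show that

$$
4\big[K_u-(A+B)K\big]=\frac{|D|^2}N(1-2\Delta A')-(1-2\Delta A).
$$

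By (29), the left-hand side is

$$
\frac{4\Delta A\,(u_1\tilde x_1^2-u_2\tilde x_2^2)+2I}{u_1u_2\tilde G^2},\qquad I=u_2\tilde x_2^2\,\tilde g_1-u_1\tilde x_1^2\,\tilde g_2 .
$$

The terms containing $A$ agree on the two sides by the tilded version of (30). The remaining terms agree provided that

$$
u_1u_2\tilde G(D+\bar D)-\Delta\bar D^2=u_1u_2G\,I .
$$

This follows from three identities, of which the first two use $g_j\tilde g_j=1-\Delta/u_j$:

$$
\begin{aligned}
\tilde g_1\tilde g_2\,(D+\bar D)&=\Delta\tilde G-I,\\
\tilde g_1\tilde g_2\,u_1u_2G&=\Delta(u_1\tilde g_1-u_2\tilde g_2)-u_1u_2\tilde G,\\
I\,(u_1\tilde g_1-u_2\tilde g_2)&=u_1u_2\tilde G^2-\tilde g_1\tilde g_2\bar D^2 .
\end{aligned}
$$

**The Ernst equation.** Let $\mathcal N$ be the difference of the two sides of the Ernst equation for $\mathcal E'$. The existence of $\omega'$ implies ${\rm Im}\,\mathcal N=0$. The existence of $\gamma'$ implies ${\rm Re}(\mathcal N\bar{\mathcal E}'_z)=0$. Together they give $\mathcal Nf'_z=0$.

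Now $f'$ is analytic and vanishes at the poles. It does not vanish identically on $\rho=0$, because $a$ and $c$ are not both zero. Thus $f'_z\not\equiv0$, and $\mathcal N=0$. The metric is therefore Ricci-flat where $f'\ne0$ and $\rho>0$, and by continuity wherever it is regular.
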